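# EXACT ASYMPTOTICS FOR HYBRID FLUID MODELS WITH SEVERAL SUBEXPONENTIAL SOURCES

Claude

*Autonomous unpublished manuscript*

We determine the exact tail asymptotics of the workload in a fluid queue fed by finitely many independent On-Off sources and a Brownian motion, when overflow may require several long On-periods at once. The first theorem covers lognormal On-periods and Weibullian On-periods of any shape parameter in $(0,1)$. It identifies the dominant sets of sources, an explicit pre-factor, and a correction due to moderate deviations of the other sources. The second theorem covers regularly varying On-periods, including the critical capacities at which a set of active sources produces zero drift. At these capacities the remaining sources may contribute by stable or Gaussian oscillations, and the tail index has a phase transition.

**1. Introduction.** Let $Y_1,\dots,Y_N$ be independent integrated On-Off processes, let $W$ be an independent standard Brownian motion, and let $\sigma\ge0$. This paper concerns the probability

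$$\Phi(u):=\mathbb P\Big\{\sup_{t\ge0}\Big[\sum_{i=1}^NY_i(t)+\sigma W(t)-ct\Big]>u\Big\},\qquad u\to\infty .\tag{1.1}$$

It is the tail of the stationary workload in a buffer of capacity $c$, and it is also a ruin probability. The case $\sigma=0$ is the classical model of a multiplexer.

Much is known when one subexponential source can fill the buffer alone. Jelenković and Lazar [12] solved the single-source model. The papers [1, 13] give conditions for a reduced-load equivalence, under which all other input may be replaced by its mean. Zwart, Borst and Dębicki [17] showed how this equivalence fails for one source with Gaussian noise. The noise contributes by moderate deviations if the On-periods are moderately heavy-tailed, and by oscillations if the drift during an On-period is zero.

Usually, however, the capacity is much larger than any one peak rate, and several long On-periods must overlap. Dumas and Simonian [8] gave bounds for this situation. Zwart, Borst and Mandjes [18] found the exact asymptotics, subject to two restrictions that they point out in their Sections 3.1 and 3.3. Their argument requires regular variation, and fails for lognormal and Weibull distributions. They also exclude the critical case, in which the drift can be zero on the path to overflow. These are the multi-source forms of the two phenomena found in [17].

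Related results on the first problem are mostly logarithmic. Mandjes and Borst [14] treated the many-sources limit. The papers [3, 4, 5] develop large deviations with several Weibullian jumps, and [3] exhibits a trade-off between the number and the size of the jumps that also appears below. Exact results with two big jumps are available for the two-server queue [10]. The closest work on the second problem is that of Blanchet and Murthy [7]. They bounded the delay tail in a half-loaded two-server queue, and identified the competition between a further big jump and ordinary fluctuations. To our knowledge, exact asymptotics for (1.1) have not been found in either problem.

We obtain them for both. Theorem 3.1 treats Weibullian and lognormal On-periods, and Theorem 4.1 treats regularly varying On-periods with no exclusion of critical capacities. In particular, take $N$ identical sources with mean rate $\rho$, peak rate $r$ and exponential Off-periods. The two theorems then give the exact asymptotics of (1.1) for every capacity $c\in(N\rho,Nr)$ and every finite-mean Pareto, lognormal or heavy-tailed Weibull On-period distribution.

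Heterogeneous sources and additional lighter-tailed sources are allowed. We do not treat models in which the heaviest class of sources, all at peak rate, leaves a negative drift (in Section 3, a nonpositive drift). For strongly heterogeneous sources of lognormal type, condition W3 below may exclude finitely many capacities.

Section 2 describes the model and gives three estimates used throughout. Sections 3 and 4 each state and prove one of the theorems.

**2. Model description and preliminaries.** Source $i$ alternates between On-periods distributed as $A_i$ and Off-periods distributed as $B_i$. All periods are independent and positive, with finite means. Let $F_i$ be the distribution of $A_i$, and $\bar F_i=1-F_i$. The indicator $J_i(t)$, $t\in\mathbb R$, that the source is On is taken to be stationary, and $Y_i(t)=r_i\int_0^tJ_i(s)\,ds$. A copy of a source started at the beginning of a period is called *fresh*. Put

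$$\lambda_i=\frac1{\mathbb E\{A_i+B_i\}},\qquad \rho_i=r_i\lambda_i\mathbb E\{A_i\},\qquad g_i=r_i-\rho_i,\qquad \delta=c-\sum_i\rho_i .$$

We assume $\delta>0$. The centered input is $\tilde Y_i(t)=Y_i(t)-\rho_it$. Its increment over a cycle is $\xi_i=g_iA_i-\rho_iB_i$, which has mean zero.

A set $H\subseteq\{1,\dots,N\}$ of *heavy* sources is fixed, and $S$ always denotes a subset of $H$. We write $g_S=\sum_{i\in S}g_i$, and likewise for the quantities $a_i,b_i,\mu_i,Q_i$ introduced later. Define

$$d_S=g_S-\delta,\qquad X_S=\sigma W+\sum_{j\notin S}\tilde Y_j,\qquad G_i(t)=\lambda_i\int_t^\infty\bar F_i(x)\,dx,\qquad G_S=\prod_{i\in S}G_i .$$

Thus $d_S$ is the drift while the sources in $S$ are On. If $\zeta_S$ is the first time $t\ge0$ at which one of them is Off, then $\mathbb P\{\zeta_S>t\}=G_S(t)$.

Let $Z(t)$ be the process in square brackets in (1.1). For every $S$,

$$Z(t)=U_S(t)-\sum_{i\in S}D_i(t),\qquad U_S(t)=X_S(t)+d_St,\qquad D_i(t)=g_it-\tilde Y_i(t).\tag{2.1}$$

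Here $D_i(t)$ is $r_i$ times the Off-time of source $i$ in $[0,t]$. Let

$$\tau=\inf\{t:Z(t)>u\},\qquad T_S=\inf\{t:U_S(t)>u\}.$$

Then $\Phi(u)=\mathbb P\{\tau<\infty\}$. Moreover $\tau\ge T_S$, with equality if $T_S<\zeta_S$, and $T_S$ is independent of the sources in $S$. Using the law of large numbers for the second bound, we get

$$\Phi(u)\ge\mathbb E\{G_S(T_S)\},\qquad \Phi(u)\ge(1+o(1))G_S(xu)\quad\text{if }d_S>0,\ x>1/d_S.\tag{2.2}$$

A quantity or a probability is *negligible* if it is $o(\Phi(u))$. The letter $C$ denotes a constant that may change from line to line. For Potter's bounds, Karamata's theorem and the uniform convergence theorem, see [6].

Section 3 uses the following conditions.

W1. There is a positive continuous function $q$, regularly varying of index $\beta-1$ with $0\le\beta<1$, such that $xq(x)\to\infty$. For $i\in H$ we have $\bar F_i(x)\sim e^{-Q_i(x)}$, where $Q_i$ is twice continuously differentiable, $Q_i'(x)\sim a_iq(x)$ with $a_i>0$, and $Q_i''(x)=O(q(x)/x)$.

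W2. There is an integer $m>1/(1-\beta)$ with $\mathbb E\{B_i^m\}<\infty$ for all $i$.

Weibull distributions correspond to $q(x)=x^{\beta-1}$, and lognormal distributions to $q(x)\sim(\log x)/x$. Section 4 uses instead:

R. For $i\in H$, $\bar F_i$ is regularly varying of index $-\nu_i<-1$. For all $i$, $\mathbb E\{B_i^2\}<\infty$.

For $x\ge1$ put $Q(x)=\int_1^xq$ under W1 and $Q(x)=\log x$ under R. Put $Q=0$ on $[0,1]$. In both cases we assume that the remaining sources are lighter:

$$\bar F_j(x)=O(e^{-MQ(x)})\qquad\text{for all }M>0\text{ and }j\notin H .$$

Fix $\gamma_0>0$ such that $\mathbb E\{A_ie^{\gamma_0Q(A_i)}\}<\infty$ for all $i$. Under W1 we choose it so that $\mathbb E\{A_i^ke^{\gamma_0Q(A_i)}\}<\infty$ for all $k$. The function $Q(x)/x$ is regularly varying of negative index. Hence, by Potter's bounds, for each $M$, all small $\varepsilon$ and all large $t$,

$$Mr_i\,xQ(t)/t\le1+\gamma_0Q(x),\qquad0\le x\le\varepsilon t .\tag{2.3}$$

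Given a threshold, we call an On-period *long* if its full length exceeds the threshold. We write $\Lambda_i(v)$ for the time in $[0,v]$ that source $i$ spends in long periods.

LEMMA 2.1. *Fix $M>0$, and let $\varepsilon$ be small enough, depending on $M$. Use the threshold $\varepsilon t$, and put $\theta=MQ(t)/t$. For each $\eta>0$ and all large $t$, a fresh source satisfies*

$$\mathbb P\Big\{\sup_{v\ge0}[\tilde Y_i(v)-g_i\Lambda_i(v)-\eta v]>x\Big\}\le2e^{-\theta x},\qquad x\ge0 .$$

*Under* W1 *and* W2, *$\eta$ may depend on $t$, provided that $\eta\le1$ and $\theta=o(\eta)$.*

PROOF. Put $A'=A_i\mathbb 1_{\{A_i\le\varepsilon t\}}$. The supremum is at most the maximum of a random walk with step $\xi'=g_iA'-(\rho_i+\eta)B_i$, plus an independent copy of $g_iA'$. By (2.3) and dominated convergence, $\mathbb E\{e^{\theta g_iA'}\}\to1$ and

$$\theta^{-1}\big(\mathbb E\{e^{\theta\xi'}\}-1\big)\to-\eta\,\mathbb E\{B_i\}<0 .$$

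Under W1 and W2 we have, more precisely, $\mathbb E\{e^{\theta\xi'}\}\le1-\theta\eta\mathbb E\{B_i\}+C\theta^2$. In either case $\mathbb E\{e^{\theta\xi'}\}\le1$ for large $t$, and Lundberg's inequality applies. □

We will often condition on an On-period by means of Campbell's formula. The On-periods $[s,s+\ell]$ of source $i$ have intensity measure

$$\lambda_i\,ds\,F_i(d\ell),\qquad s\in\mathbb R,\ \ell>0 .\tag{2.4}$$

Given such a period, the source continues to its left and to its right as two independent fresh sources that begin with an Off-period. Put $\pi_i(t,x)=\lambda_i\mathbb E\{t+A_i;A_i>x\}$.

LEMMA 2.2. *Let $t\ge1$. The expected number of $n$-tuples of distinct On-periods of source $i$ that meet $[0,t]$ and have lengths exceeding $x_1,\dots,x_n$ is at most $C_n\prod_l\pi_i(t,x_l)$, with $C_1=1$.*

PROOF. Fix the order of the periods in time. By (2.4), the earliest contributes its factor $\pi_i(t,x_l)$. Each later one begins within time $t$ of the end of its predecessor. By the linear bound on the renewal function, it contributes at most $Ct\bar F_i(x_l)$. □

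LEMMA 2.3. *Fix $M,\eta>0$, and use the threshold $\varepsilon t$ with any sufficiently small $\varepsilon$. For large $t$, outside an event of probability at most $e^{-MQ(t)}$, no source outside $H$ has a long period meeting $[0,t]$, and for all $i$ and all $v\le t$,*

$$\tilde Y_i(v)\le g_i\Lambda_i(v)+\frac{\eta t}{N+1},\qquad\sigma W(v)\le\frac{\eta t}{N+1}.$$

*In particular, $Z(v)\le\sum_{i\in H}g_i\Lambda_i(v)-\delta v+\eta t$.*

PROOF. The period in progress at time 0 adds at most $g_i\varepsilon t$ to $\tilde Y_i-g_i\Lambda_i$. After it ends, apply Lemma 2.1 with a larger $M$, a smaller $\eta$, and $x$ a small multiple of $t$. The other assertions follow from Lemma 2.2 and the Gaussian tail bound. □

We record one consequence. Take $\eta<|d_S|/2$ for all $S$ with $d_S<0$. Let $\mathcal L_S(t)$ be the event that every source in $S$ has a long period meeting $[0,t]$. Outside the exceptional event of Lemma 2.3,

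$$t/2<\tau\le t\quad\text{implies that }\mathcal L_S(t)\text{ occurs for some }S\text{ with }d_S\ge0 .\tag{2.5}$$

Since $T_S\le\tau$, for every $M$ there is therefore an $\varepsilon$ such that, for large $t$,

$$\mathbb P\{t/2<\tau\le t\}\le e^{-MQ(t)}+\sum_{S:\,d_S\ge0}\mathbb P\{T_S\le t\}\prod_{i\in S}\pi_i(t,\varepsilon t).\tag{2.6}$$

**3. Weibullian and lognormal tails: moderate deviations.** Throughout this section W1 and W2 hold, and $d_H>0$. Put

$$I=\min_{S:\,d_S>0}a_S\,d_S^{-\beta},$$

and let $\mathcal D$ be the family of minimizers, which we call *dominant sets*. One more condition is needed when $\beta=0$.

W3. If $\beta=0$, there is a $\gamma\in(1,2)$ such that $a_S\liminf_{u\to\infty}Q(u^\gamma)/Q(u)>I$ for every $S$ with $d_S=0$.

This condition is void for Weibullian tails. For lognormal tails it says that $4a_S>I$ whenever $d_S=0$, which always holds for identical sources.

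Two ingredients enter the result. The first is a constant. For $S\in\mathcal D$ with $n$ elements, put $b_i=a_id_S/a_S$ for $i\in S$, and

$$C_S=\frac1{d_S}\prod_{i\in S}\frac{b_ig_i}{g_i-b_i}\ \sum_{(i_1,\dots,i_n)}\ \prod_{k=1}^{n-1}\frac1{b_{S_k}-d_{S_k}^+}.\tag{3.1}$$

The sum runs over all orderings of $S$, and $S_k=S\setminus\{i_1,\dots,i_k\}$. Lemma 3.1 shows that all denominators are positive.

The second ingredient is a truncated cumulant series. Let $\psi_j$ be the polynomial of degree at most $m$, with $\psi_j(0)=0$, that solves

$$\mathbb E\{\exp(\theta\xi_j-\psi_j(\theta)(A_j+B_j))\}=1$$

as a formal power series in $\theta$ up to order $m$. It involves only the first $m$ moments, and it begins with $\frac12\lambda_j\mathbb E\{\xi_j^2\}\theta^2$. Put

$$\Psi_S(\theta)=d_S\theta+\tfrac12\sigma^2\theta^2+\sum_{j\notin S}\psi_j(\theta),\qquad\vartheta_S=\frac{Q_S'(u/d_S)}{d_S}.$$

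For large $u$ the equations

$$t_S\Psi_S'(\theta_S)=u,\qquad\Psi_S(\theta_S)=Q_S'(t_S)\tag{3.2}$$

have a unique solution with $\theta_S\in[\vartheta_S/2,2\vartheta_S]$. Indeed, on this interval $\Psi_S(\theta)-Q_S'(u/\Psi_S'(\theta))$ changes sign and has derivative $d_S+o(1)$. The solution satisfies $\theta_S\sim\vartheta_S$ and $t_S\sim u/d_S$.

THEOREM 3.1. *If* W1–W3 *hold and $d_H>0$, then*

$$\Phi(u)\sim\sum_{S\in\mathcal D}C_S\,G_S(t_S)\exp\{t_S\Psi_S(\theta_S)-\theta_Su\}.$$

The factor $G_S(t_S)$ is the probability that all sources in $S$ stay On until time $t_S$. The exponential factor is the price of the moderate deviation by which the other input reaches level $u$ at that time. The constant $C_S$ accounts for long periods that start slightly late or end slightly early. When $\beta>0$, a dominant set may be larger than is needed for a positive drift. The process $Z$ can then keep rising after some of the long periods have ended, which produces the terms $d_{S_k}^+$ in (3.1).

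For one big jump, corrections of this saddle-point type go back to Nagaev [15]; see [2, 9] for sampling at a heavy-tailed time. For $N=1$ and $\sigma=1$, we have $C_S=(r_1-\rho_1)/(c-\rho_1)$, and the exponential factor is $\exp\{-(u-d_St_S)^2/(2t_S)\}$. This is the case of Theorem 3.1 of [17].

The proof in [17] uses regeneration points, which a superposition of sources does not have in general. We first locate the long periods up to $\varepsilon u$ (Section 3.1). We then change the measure for the remaining input up to the time $T_S$ (Section 3.2), and analyze the endpoints of the long periods on the scale $1/q(u)$ (Section 3.3). Section 3.4 combines these steps.

LEMMA 3.1. *If $S\in\mathcal D$, then $b_i<g_i$ for all $i\in S$, and $b_{S'}>d_{S'}^+$ for every nonempty proper subset $S'$ of $S$.*

PROOF. If $S=\{i\}$, then $b_i=d_S<g_i$. Otherwise $b_i<d_S$, and we may assume $g_i<d_S$. Comparing $S$ with $S\setminus\{i\}$ gives

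$$1-a_i/a_S\ge(1-g_i/d_S)^\beta>1-g_i/d_S,$$

that is, $b_i<g_i$. Since $b_S=d_S$, we also get $b_{S'}-d_{S'}=\sum_{i\in S\setminus S'}(g_i-b_i)>0$. □

3.1. *The path to overflow.* Put $h(x)=xq(x)$. Since $Q_i''/(Q_i')^2\to0$, l'Hôpital's rule gives

$$\lambda_i\bar F_i(x)\sim Q_i'(x)G_i(x),\qquad\pi_i(t,x)\sim\lambda_i(t+x)\bar F_i(x),\tag{3.3}$$

uniformly in $t$. As $h\to\infty$, it follows that $Q(2x)-Q(x)\to\infty$ and

$$G_i(2x)=o(G_i(x)),\qquad\pi_i(t,x)=o\big((1+t/x)G_i(x/2)\big).\tag{3.4}$$

For fixed $x,K>0$, both $G_i(xu)$ and $\pi_i(Ku,xu)$ have the form

$$\exp\{-(a_ix^\beta+o(1))Q(u)\}.\tag{3.5}$$

If $\beta=0$, both also have the more precise form

$$G_i(u)\exp\{-(a_i\log x+o(1))h(u)\}.\tag{3.6}$$

In particular, (2.2) gives $\Phi(u)\ge e^{-(I+o(1))Q(u)}$.

For $S\in\mathcal D$, let $E_S(\varepsilon)$ be the event on which:

(i) both $\tau$ and $T_S$ lie within $\varepsilon u$ of $u/d_S$;

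(ii) each source in $S$ has an On-period that begins within $\varepsilon u$ of 0 and ends within $\varepsilon u$ of $u/d_S$;

(iii) every other On-period of any source that meets $[0,2u/d_S]$ has length at most $\varepsilon u$.

For small $\varepsilon$ these events are disjoint, and the periods in (ii) are unique.

PROPOSITION 3.1. *For every sufficiently small $\varepsilon>0$, we have $\Phi(u)\sim\sum_{S\in\mathcal D}\mathbb P\{E_S(\varepsilon)\}$.*

PROOF. Fix $M>I$.

*Step 1: $\mathbb P\{Ku<\tau<\infty\}$ is negligible for large $K$.* Sum (2.6) over $t=2^nKu$, $n\ge1$, writing $\varepsilon_0$ for the threshold constant there. The terms $e^{-MQ(t)}$ have a negligible sum. By (3.4), the product in (2.6) is at most $G_S(\varepsilon_0t/2)$, so the set $S$ contributes at most $2G_S(\varepsilon_0Ku)$. For large $K$ this is negligible if $d_S>0$, by (2.2) and (3.4). It is also negligible if $\beta>0$, by (3.5).

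There remains the case $\beta=0$, $d_S=0$. The terms with $t>u^\gamma$ add up to at most $2G_S(\varepsilon_0u^\gamma/2)$, which is negligible by W3. For $u\le t\le u^\gamma$, apply Lemma 2.1 at scale $u$, with $\eta=u^{1-\gamma}/(4N)$, $x=u/(4N)$ and a larger $M$. This is allowed because $Q$ is slowly varying. Together with the Gaussian tail bound, Lemma 2.2 and (3.4), it yields an $\varepsilon_1>0$, independent of $K$, such that

$$\mathbb P\{T_S\le t\}\le e^{-MQ(u)}+\frac tu\sum_{j\in H\setminus S}G_j(\varepsilon_1u).$$

Apart from a negligible amount, these terms therefore add up to at most

$$4K\,G_S(\varepsilon_0Ku)\sum_{j\in H\setminus S}G_j(\varepsilon_1u).$$

Since $d_{S\cup\{j\}}>0$, (2.2) and (3.6) show that this is negligible for large $K$.

Fix such a $K$, with $K\ge2/d_S$ for all $S\in\mathcal D$. Let $\eta$ be small. Apply Lemma 2.3 on $[0,Ku]$, with total error $\eta u$ and a threshold that is a fixed multiple of $u$ below $\eta u$. Let $u\ell_{ik}$, $k=1,2,\dots$, be the lengths of the long periods of source $i$ that meet $[0,Ku]$. On $\{\tau\le Ku\}$, put $t=\tau/u$ and $y_i=\Lambda_i(\tau)/u$. Outside a negligible event,

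$$0\le y_i\le t\le K,\qquad\sum_{i\in H}g_iy_i-\delta t\ge1-\eta .\tag{3.7}$$

Write $o_\eta$ for errors whose absolute values are bounded by a deterministic quantity that tends to 0 with $\eta$. We claim that, outside a negligible event, there is an $S\in\mathcal D$ with the following properties:

- $t=1/d_S+o_\eta$;
- each $i\in S$ has a long period whose length, and whose overlap with $[0,\tau]$, are both $(1/d_S+o_\eta)u$;
- all other long periods have total length $o_\eta u$.

The claim implies that $X_S\le o_\eta u$ on $[0,Ku]$, and hence $(1/d_S+o_\eta)u\le T_S\le\tau$. So it implies that $E_S(\varepsilon)$ occurs when $\eta$ is small enough, which proves the proposition.

*Step 2: the claim for $\beta>0$.* Outside a negligible event,

$$\sum_ia_iy_i^\beta\le\sum_{i,k}a_i\ell_{ik}^\beta\le I+\eta .\tag{3.8}$$

The first inequality is subadditivity. If the second fails, then it fails for a bounded number of the periods, because each $\ell_{ik}$ is bounded below. Cap their lengths and round them down to a finite grid. This gives one of finitely many lists of sources and lengths, each of total cost at least $I+\eta/2$. By Lemma 2.2 and (3.5), each list has negligible probability.

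We next solve (3.7) and $\sum a_iy_i^\beta\le I+\eta$ for $\eta=0$. With $S(v)=\{i:y_i>v\}$, (3.7) says that $\int_0^td_{S(v)}\,dv\ge1$. Average the vectors $\mathbf 1_{S(v)}/d_{S(v)}$ over $v\in[0,t]$, with a probability density proportional to $d_{S(v)}^+$. The average is at most $y$ in every coordinate. The function $\sum a_iy_i^\beta$ is strictly increasing and strictly concave, and is at least $I$ at each of these vectors. Hence $y=\mathbf 1_S/d_S$ for some $S\in\mathcal D$, and then (3.7) forces $t=1/d_S$.

By compactness, for small $\eta$ the point $(y,t)$ lies within $o_\eta$ of one of these solutions. Then (3.8) gives $\sum_k\ell_{ik}^\beta=y_i^\beta+o_\eta$ for each $i$. If $uy_i^*$ is the largest overlap of a single long period of source $i$ with $[0,\tau]$, then $y_i\le(y_i^*)^{1-\beta}\sum_k\ell_{ik}^\beta$. Thus $y_i^*=1/d_S+o_\eta$ for $i\in S$. The rest of the claim follows from the inequality $\sum\ell\le(\sum\ell^\beta)^{1/\beta}$.

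*Step 3: the claim for $\beta=0$.* Let $S$ be the set of sources that have a long period. By (3.7), $d_S>0$. By Lemma 2.2 and (3.5), outside a negligible event $S\in\mathcal D$ and each $i\in S$ has exactly one long period, of length $u\ell_i$ say. No proper subset of $S$ has positive drift, so $g_i\ge d_S$. Therefore

$$d_S\ell_i\ge d_Sy_i\ge d_St-\sum_{j\in S}g_j(t-y_j)\ge1-\eta,\qquad i\in S.$$

By Lemma 2.2, (3.6) and (2.2), the event that in addition $d_S\ell_j>1+\sqrt\eta$ for some $j$ is negligible when $\eta$ is small. So $\ell_i$ and $y_i$ are $1/d_S+o_\eta$, and (3.7) gives the same for $t$. □

3.2. *A change of measure.* Fix $S\in\mathcal D$, and drop the subscript $S$ from $d,X,U,T,\Psi$ and $\vartheta$. Put $t_0=u/d$. Then

$$Q_i'(t_0)\sim b_i\vartheta\quad(i\in S),\qquad\vartheta=O(Q(u)/u),\qquad u\vartheta\to\infty,\qquad u\vartheta^m\to0 .$$

By Lemma 3.1 we can fix $\kappa<\kappa'<1$ with $\kappa g_i>b_i$ for all $i\in S$.

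Let $(\mathcal F_t)$ be the right-continuous filtration generated by $W$ and the sources $j\notin S$, where each period is revealed in full when it begins. The periods in progress at time 0 are revealed at time 0. Put $T'=T\wedge2t_0$, and let $R_j$ be the residual length of the current period of source $j$ at time $T'$. Let $\mathcal N$ be the event that no On-period revealed by time $T'$ is longer than $\varepsilon u$. Define

$$L_\theta=e^{\theta U(T')-T'\Psi(\theta)}\mathbb 1_{\mathcal N},\qquad\chi=\exp\Big\{\kappa\vartheta\sum_{j\notin S}g_jR_jJ_j(T')\Big\}.$$

LEMMA 3.2. *For all small $\varepsilon$ and every $\eta>0$, uniformly in $\theta\in[\kappa'\vartheta,2\vartheta]$,*

$$\mathbb E\{L_\theta\}\to1,\qquad\mathbb E\{L_\theta\chi\}\to1,\qquad\mathbb E\{L_\theta;\vartheta R_j>\eta\}\to0\quad(j\notin S).$$

PROOF. For $j\notin S$ and $|\psi|\le\theta^{3/2}$, put $\alpha_j=g_j\theta-\psi$ and $\alpha_j'=\rho_j\theta+\psi$, and consider

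$$\mathbb E\{e^{\alpha_jA_j};A_j\le\varepsilon u\}\,\mathbb E\{e^{-\alpha_j'B_j}\}.\tag{3.9}$$

By (2.3), $e^{\alpha_jA_j}\le e^{1+\gamma_0Q(A_j)}$ on $\{A_j\le\varepsilon u\}$. Truncation changes each moment of $A_j$ by less than any power of $1/u$. Taylor's formula therefore shows that (3.9) equals $1+O(\theta^m)$ at $\psi=\psi_j(\theta)$. Its derivative in $\psi$ tends uniformly to $-1/\lambda_j$. Hence (3.9) equals 1 at some

$$\psi=\psi_j(\theta)+O(\theta^m)=\psi_j(\theta)+o(1/u).$$

We use this value from now on.

Define $\mathbb P^*$ as follows. Give $W$ the drift $\sigma\theta$. Weight each On-period of source $j\notin S$ by $e^{\alpha_jA_j}\mathbb 1_{\{A_j\le\varepsilon u\}}$ and each Off-period by $e^{-\alpha_j'B_j}$, and normalize each law. For the period in progress at time 0, only its part in $[0,\infty)$ enters the exponent. The normalizing constants of consecutive periods cancel, and those left over tend to 1. By optional stopping, on $\mathcal F_{T'}$,

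$$L_\theta\,d\mathbb P=(1+o(1))\,\Xi\,d\mathbb P^*,\qquad\Xi=\exp\Big\{\sum_{j\text{ Off at }T'}\alpha_j'R_j-\sum_{j\text{ On at }T'}\alpha_jR_j\Big\},$$

with a uniform $o(1)$.

The weighted laws converge in total variation to the original ones. So the $\mathbb P^*$-expected number of periods that begin in $[0,2t_0]$ is $O(u)$. The expected number of On-periods of source $j$ that meet this interval and are longer than $\eta/\vartheta$ is thus at most

$$Cu\vartheta^m\,\mathbb E\{A_j^me^{\gamma_0Q(A_j)}\}+o(1)\to0 .$$

Here the $o(1)$ accounts for the initial period. Similarly, let $B_j^*$ be the largest residual Off-time of source $j$ during $[0,2t_0]$. Then

$$\mathbb E^*\{e^{\alpha_j'B_j^*};B_j^*>\eta/\vartheta\}\le Cu\,\mathbb P\{B_j>\eta/\vartheta\}+o(1)\to0 .$$

Consequently $\vartheta R_j\to0$ in $\mathbb P^*$-probability. Also, by independence, $\prod_je^{\alpha_j'B_j^*}\to1$ in $L^1(\mathbb P^*)$. This product dominates $\Xi\chi$ and $\Xi$, because $\alpha_j\ge\kappa\vartheta g_j$ for large $u$. All three limits follow. □

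3.3. *The endpoints of the long On-periods.* The event $E_S(\varepsilon)$ is contained in $\mathcal N\cap\{|T-t_0|\le\varepsilon u\}$. On the latter event, define $\phi$ by

$$\mathbb P\{E_S(\varepsilon)\mid\mathcal F_T\}=G_S(T)\,\phi .$$

By the strong Markov property, $\phi$ is a function of $u$, $T$ and $(J_j(T),R_j)_{j\notin S}$.

LEMMA 3.3. *For all small $\varepsilon$ and large $u$, we have $\phi\le C\chi$. Moreover, $\phi\to C_S$ along every sequence of arguments for which $u\to\infty$, $T/t_0\to1$ and $\vartheta R_j\to0$ for all $j\notin S$.*

PROOF. Apply (2.4) to the periods in (ii), and write the period of source $i$ as $[s_i/\vartheta,\,T+x_i/\vartheta]$. Then

$$\phi=\int P(s,x)\prod_{i\in S}m_i(ds_i,dx_i),\tag{3.10}$$

where the integral runs over the range allowed by (ii). Here $P(s,x)$ is the probability of $E_S(\varepsilon)$ given $\mathcal F_T$ and these periods, and

$$m_i\big(ds\times(x,\infty)\big)=\frac{\lambda_i\bar F_i(T+(x-s)/\vartheta)}{\vartheta\,G_i(T)}\,ds .$$

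Let $\eta>0$. If $\varepsilon$ is small, then $|Q_i'/\vartheta-b_i|\le\eta$ throughout the relevant range. By (3.3), the mass of a unit cube at $(s,x)$ is then at most

$$C\exp\Big\{\sum_{i\in S}b_i(s_i-x_i)+\eta(|s|+|x|)\Big\},\tag{3.11}$$

where $|\cdot|$ is the $\ell^1$ norm. If $T/t_0\to1$, the range of integration exhausts the whole space, and $m_i$ converges vaguely to $b_i^2e^{b_i(s-x)}\,ds\,dx$.

Let $\tilde Y_i'$ and $\tilde Y_i''$ be the fresh sources attached to the left and right of the long period of source $i$. Since $U(T)=u$, (2.1) gives, for $w\ge0$,

$$\vartheta\,\big(Z(T+w/\vartheta)-u\big)=f(w)+\vartheta\,\mathcal E(w),\tag{3.12}$$

where

$$f(w)=d\cdot w-\sum_{i\in S}g_i\big(s_i^++(w-x_i)^+\big),$$

$$\mathcal E(w)=X(T+w/\vartheta)-X(T)+\sum_{i\in S}\big[\tilde Y_i'(s_i^+/\vartheta)+\tilde Y_i''((w-x_i)^+/\vartheta)\big].$$

*The upper bound.* On $E_S(\varepsilon)$, the expression (3.12) vanishes at $w=\vartheta(\tau-T)\ge0$. By (iii), no On-period longer than $\varepsilon u$ contributes to $\mathcal E(w)$ at this point. Apply Lemma 2.1 with $MQ(u)/u\ge2\vartheta$ to each fresh source involved, and recall that $\sup_v[\sigma W(v)-\eta v]$ has an exponential tail. We obtain

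$$\vartheta\,\mathcal E(w)\le\vartheta\Sigma+\kappa^{-1}\log\chi+C\eta\,(w+|s|+|x|),$$

where $\Sigma$ is the sum of the corresponding independent suprema, and $\mathbb E\{e^{\vartheta\Sigma}\mid\mathcal F_T\}\le C$. Markov's inequality gives

$$P(s,x)\le C\chi\,\sup_{w\ge0}\exp\{\kappa f(w)+C\eta(w+|s|+|x|)\}.$$

Put $\varphi_i(y)=b_iy-\kappa g_iy^+$. This is at most a negative multiple of $|y|$. Since $b_S=d$, there is a $c_0>0$, independent of $\eta$ and $\varepsilon$, such that

$$\kappa f(w)+\sum_ib_i(s_i-x_i)=-(1-\kappa)d\cdot w+\sum_i\big[\varphi_i(s_i)+\varphi_i(w-x_i)\big]\le-2c_0(w+|s|+|x|).$$

Take $\eta$ small and use (3.11). The unit cube at $(s,x)$ then contributes at most $C\chi e^{-c_0(|s|+|x|)}$ to (3.10). This proves that $\phi\le C\chi$. It also reduces the computation of the limit to bounded sets.

*The limit.* Let $(s,x)$ remain bounded and let $\vartheta R_j\to0$. By the strong law of large numbers, $\sup_{w\ge0}\vartheta|\mathcal E(w)|/(1+w)\to0$ in probability. Condition (iii) holds with probability tending to 1, because $u\bar F_i(\varepsilon u)\to0$ for every $i$.

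Put $f^*=\max_{w\in\mathbb R}f(w)$. The function $f$ is negative for $w<0$ and has slope $-\delta$ for large $w$. Since $\tau\ge T$, (3.12) shows that $P(s,x)\to\mathbb 1_{\{f^*>0\}}$, locally uniformly on $\{f^*\ne0\}$. Adding $y$ to every $x_i$ adds $d\cdot y$ to $f^*$, so $\{f^*=0\}$ is a Lebesgue null set. Hence

$$\phi\to\int_{\{f^*>0\}}\prod_{i\in S}b_i^2e^{b_i(s_i-x_i)}\,ds\,dx .$$

To evaluate this integral, fix an ordering $x_{i_1}<\dots<x_{i_n}$, and put $z_k=x_{i_{k+1}}-x_{i_k}$. The concave function $f$ has successive slopes $d,d_{S_1},\dots,d_{S_n}$. Thus

$$f^*=d\cdot x_{i_1}+\sum_{k<n}d_{S_k}^+z_k-\sum_ig_is_i^+,\qquad\sum_ib_ix_i=d\cdot x_{i_1}+\sum_{k<n}b_{S_k}z_k .$$

Integrating $\exp\{-\sum b_ix_i\}$ first over $x_{i_1}$ and then over the $z_k$ gives

$$\frac1d\,e^{-\sum_ig_is_i^+}\prod_{k<n}\frac1{b_{S_k}-d_{S_k}^+}.$$

Finally, $\int_{\mathbb R}b_i^2e^{b_is-g_is^+}ds=b_ig_i/(g_i-b_i)$. Summing over the orderings gives (3.1). □

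3.4. *Workload asymptotics.*

PROOF OF THEOREM 3.1. By Proposition 3.1, it suffices to evaluate $\mathbb P\{E_S(\varepsilon)\}$ for one small $\varepsilon$. Let $\mathbb Q$ be the measure $L_{\theta_S}\,d\mathbb P$. Its total mass tends to 1 by Lemma 3.2, and

$$\mathbb Q\{T>2t_0\}\le e^{\theta_Su-2t_0\Psi(\theta_S)}=e^{-(1+o(1))u\vartheta}\to0 .$$

On $\{T\le2t_0\}$, the first equation in (3.2) gives

$$L_{\theta_S+z}=L_{\theta_S}\exp\{-z\Psi'(\theta_S)(T-t_S)+O(uz^2)\}.$$

By Lemma 3.2, $\mathbb E\{L_{\theta_S+z}\chi\}\le2$ for $|z|\le(1-\kappa')\vartheta/2$. Put

$$\Gamma=\min\{(T-t_S)^2/u,\ \vartheta|T-t_S|\}.$$

Chernoff's bound, optimized over this range of $z$, gives a constant $c_1>0$, independent of $\varepsilon$, such that for large $u$,

$$\int_{\{T\le2t_0,\ \Gamma>y\}}\chi\,d\mathbb Q\le4e^{-c_1y},\qquad y\ge0 .\tag{3.13}$$

On $\{|T-t_0|\le\varepsilon u\}$, (3.3), Taylor's formula and the second equation in (3.2) give

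$$G_S(T)=G_S(t_S)\,\varrho\,e^{-\Psi(\theta_S)(T-t_S)+\Delta}.$$

Here $\varrho$ is bounded and tends to 1 if $T/t_0\to1$, and

$$|\Delta|\le C\vartheta(T-t_S)^2/u=C\,\Gamma\max\{\vartheta,|T-t_S|/u\},$$

with $C$ independent of $\varepsilon$. Consequently,

$$\mathbb P\{E_S(\varepsilon)\}=G_S(t_S)\,e^{t_S\Psi(\theta_S)-\theta_Su}\int_{\{|T-t_0|\le\varepsilon u\}}\varrho\,e^\Delta\phi\,d\mathbb Q .$$

For small $\varepsilon$ we have $|\Delta|\le c_1\Gamma/2$. By Lemma 3.3 and (3.13), the part of the integral over $\{\Gamma>y\}$ is then at most $Ce^{-c_1y/2}$.

On $\{\Gamma\le y\}$, we have $T-t_S=o(u)$, $\Delta\to0$ and $\varrho\to1$, all uniformly. Lemmas 3.2 and 3.3 show that $\phi\to C_S$ in $\mathbb Q$-measure on this set. Moreover, $\phi\le C\chi$, $\chi\ge1$ and $\int(\chi-1)\,d\mathbb Q\to0$. Letting $u\to\infty$ and then $y\to\infty$, and using (3.13) again, we find that the integral tends to $C_S$. □

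The theorem determines exactly when the reduced-load equivalence holds. Let $\Phi_S(u)$ be the probability (1.1) with $\sigma=0$ and with $Y_j(t)$ replaced by $\rho_jt$ for $j\notin S$. Put $\sigma_S^2=\sigma^2+\sum_{j\notin S}\lambda_j\mathbb E\{\xi_j^2\}$.

COROLLARY 3.1. *Under the assumptions of Theorem 3.1, suppose that $\mathcal D=\{S\}$. Then $\Phi_S(u)\sim C_SG_S(u/d_S)$ and*

$$\log\frac{\Phi(u)}{\Phi_S(u)}=\frac{\sigma_S^2}{2d_S^3}\,u\,Q_S'(u/d_S)^2+O(uq(u)^3)+o(1).$$

*In particular, if $\sigma_S>0$, then $\Phi(u)\sim\Phi_S(u)$ if and only if $\sqrt u\,q(u)\to0$.*

PROOF. In the reduced system $\Psi_S(\theta)=d_S\theta$, which gives the first statement. In the full system, (3.2) gives $\theta_S=\vartheta+O(\vartheta^2)$ and $t_0-t_S=\sigma_S^2t_0\vartheta/d+O(u\vartheta^2)$. Up to $O(u\vartheta^3)$, we therefore have $Q_S(t_0)-Q_S(t_S)=\sigma_S^2t_0\vartheta^2$ and $t_S\Psi(\theta_S)-\theta_Su=-\frac12\sigma_S^2t_0\vartheta^2$. Now use (3.3). □

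For identical heavy sources, the dominant sets are those whose size $n$ minimizes $n(ng-\delta)^{-\beta}$ over $\delta/g<n\le|H|$. With $d=ng-\delta$, the constant becomes

$$C_S=\frac{n!}{d}\Big(\frac{gd}{\delta}\Big)^n\prod_{k=1}^{n-1}\frac n{\min\{k\delta,(n-k)d\}} .$$

If $n$ is the least number of sources that gives a positive drift, this reduces to $(ng/\delta)^n$.

**4. Regularly varying tails: oscillatory behavior.** We now assume R and $d_H\ge0$. If $d_H=0$, we also assume that $\sigma^2+\sum_{j\notin H}\mathbb E\{\xi_j^2\}>0$. Put $\mu_i=\nu_i-1$, so that $G_S$ is regularly varying of index $-\mu_S$. In this section $\mathcal D$ is the family of sets that minimize $\mu_S$ subject to $d_S>0$; it is empty if $d_H=0$. Let $\mathcal Z=\{S:d_S=0\}$.

For $S\in\mathcal D$ we have $g_i\ge d_S$ for all $i\in S$. Define

$$C_S^*=\int_{\mathbb R^S}\prod_{i\in S}\mu_i\,(y(s)-s_i)^{-\nu_i}\,ds,\qquad y(s)=\frac{1+\sum_{j\in S}g_js_j^+}{d_S}.\tag{4.1}$$

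This is the constant of [18], written as a single integral. At a critical capacity it can be infinite; see Lemma 4.3.

For $S\in\mathcal Z$, put $\alpha_S=\min\{2,\min_{j\in H\setminus S}\nu_j\}$ and

$$\Pi_S(u)=\sum_{j\in H\setminus S}\lambda_j\mathbb P\{g_jA_j>u\},\qquad\omega_S(u)=\frac{u^2}{\sigma^2+\sum_{j\notin S}\lambda_j\mathbb E\{\xi_j^2\wedge u^2\}} .$$

The function $\omega_S$ is the time scale on which $X_S$ fluctuates by $u$. By Karamata's theorem, it is regularly varying of index $\alpha_S>1$, and $\omega_S(u)\Pi_S(u)\to1-\alpha_S/2$.

Let $\mathsf L_2$ be a standard Brownian motion. For $1<\alpha<2$, let $\mathsf L_\alpha$ be the centered $\alpha$-stable Lévy process with no negative jumps and Lévy tail $(1-\alpha/2)x^{-\alpha}$. Write $\bar{\mathsf L}_\alpha=\sup_{t\le1}\mathsf L_\alpha(t)$. Put $\kappa_S=\mathbb E\{\bar{\mathsf L}_{\alpha_S}^{\alpha_S\mu_S}\}$ if $\alpha_S=2$ or $\mu_S<1$, in which case this moment is finite. Put $\kappa_S=0$ otherwise. Finally, let

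$$\Omega_S(u)=\kappa_S\,G_S(\omega_S(u))+\mathbb 1_{\{\mu_S=1\}}\,\Pi_S(u)\int_u^{\omega_S(u)}G_S(t)\,dt .$$

THEOREM 4.1. *Under the assumptions of this section,*

$$\Phi(u)\sim\sum_{S\in\mathcal D:\ C_S^*<\infty}C_S^*\,G_S(u)+\sum_{S\in\mathcal Z}\Omega_S(u).$$

The first sum describes overflow by a positive drift, in a time of order $u$. In the first term of $\Omega_S$, the sources in $S$ hold the drift at zero for a time of order $\omega_S(u)$, and ordinary fluctuations of the other input reach level $u$. In the second term, one further long On-period arrives at a time between these two scales.

For $N=1$ and $\sigma=1$, the oscillatory term is the one studied in Theorem 4.1 of [17]. Its constant is $\mathbb E\{|W(1)|^{2(\nu_1-1)}\}$. This differs from the constant printed in [17], and can be checked directly from the fact that $T_S$ has the law of $u^2/W(1)^2$.

We need two lemmas on $T_S$. In both, $S\in\mathcal Z$ is fixed, and we omit the subscript $S$ and the argument $u$ of $\omega$ and $\Pi$.

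LEMMA 4.1. (a) *$T/\omega$ converges in distribution to $\bar{\mathsf L}_\alpha^{-\alpha}$.*

(b) *For all $\eta>0$ and $k\ge1$ there is a $C$ such that, for large $u$ and $u\le t\le\omega$,*

$$\mathbb P\{T\le t\}\le(1+\eta)t\Pi+C\big[u\Pi+(t\Pi)^2+(t/\omega)^k\big].$$

(c) *If $t/u\to\infty$ and $t/\omega\to0$, then $\mathbb P\{T\le t\}\ge(1-o(1))t\Pi$.*

PROOF. (a) Pass to a subsequence along which the share of each term in the denominator of $\omega$ converges. Let $w_j$ be the limiting share of source $j$. By the functional limit theorem for On-Off input ([16], Chapter 8), $\tilde Y_j(\omega\,\cdot)/u$ converges to $\mathsf L_\alpha(w_j\,\cdot)$ in the $M_1$ topology, for a stationary or a fresh source. Indeed, the sums of the $\xi_j$ over completed cycles have this limit, the Off-periods up to time $O(\omega)$ are uniformly $o(u)$ in probability, and the path is monotone during On-periods. The limits are independent and have no common jumps. Hence $X(\omega\,\cdot)/u$ converges to $\mathsf L_\alpha$. Continuity of the supremum and self-similarity give (a).

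(b) Use the threshold $\varepsilon u$, and put $\hat X=X-\sum_{j\notin S}g_j\Lambda_j$. A cycle of source $j$ adds $\xi'=g_jA_j\mathbb 1_{\{A_j\le\varepsilon u\}}-\rho_jB_j$ to $\hat X$. We have $\mathbb E\{\xi'\}\le0$, $\xi'\le y:=g_j\varepsilon u$ and $\mathbb E\{\xi'^2\}\le Cu^2/\omega$. By the Fuk–Nagaev inequality [11], the maximum of the first $n$ partial sums exceeds $x$ with probability at most

$$\big(e\,n\,\mathbb E\{\xi'^2\}/(xy)\big)^{x/y}.$$

At most $Ct$ cycles meet $[0,t]$, except with probability exponentially small in $t$. The initial period adds at most $y$. Taking $\varepsilon$ small, and using the Gaussian tail bound for $W$, we get

$$\mathbb P\Big\{\sup_{v\le t}\hat X(v)>\eta u\Big\}\le C(t/\omega)^k .$$

The same bound holds for the probability that a source outside $H$ has a long period meeting $[0,t]$. Outside these events, $T\le t$ requires either two long periods meeting $[0,t]$, or one with $g_jA_j\ge(1-\eta)u$. Lemma 2.2 and regular variation give (b), after renaming $\eta$.

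(c) Count the On-periods of sources $j\in H\setminus S$ that lie in $[0,t]$, have $g_jA_j>(1+\eta)u$, and end with $X>u$. Given such a period in (2.4), the rest of $X$ on $[0,t]$ is $o(u)$ in probability, uniformly in the period, by the proof of (a). So the count has mean at least $(1-o(1))\,t\,\Pi((1+\eta)u)$. By Lemma 2.2, its second factorial moment is $O((t\Pi)^2)=o(t\Pi)$. Apply Bonferroni's inequality and let $\eta\downarrow0$. □

By (2.2) and part (a),

$$G_S(u)=O(\Phi(u))\ \text{ if }d_S>0,\qquad G_S(\omega_S(u))=O(\Phi(u))\ \text{ if }d_S=0 .\tag{4.2}$$

In particular, $u^{-M}$ is negligible for large $M$. For quantities that may depend on a parameter $K$, we write $f\approx f'$ if

$$\lim_{K\to\infty}\limsup_{u\to\infty}|f-f'|/\Phi(u)=0 .$$

For example, $G_S(Ku)\approx0$ whenever $d_S>0$.

LEMMA 4.2. *We have $\mathbb E\{G(T);T>Ku\}\approx\Omega(u)$.*

PROOF. Fix $z\in(0,1/2)$. By Lemma 4.1(a) and the uniform convergence theorem,

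$$\mathbb E\{G(T);T>z\omega\}=\big(\mathbb E\{\bar{\mathsf L}_\alpha^{\alpha\mu};\bar{\mathsf L}_\alpha^{-\alpha}>z\}+o(1)\big)G(\omega).\tag{4.3}$$

Let $\mathcal J=\mathbb E\{G(T);Ku<T\le z\omega\}$, and fix $k\ge\mu+2$. Since $\omega\Pi$ is bounded, Lemma 4.1(b) gives $\mathbb P\{T\le t\}\le Ct\Pi+C(t/\omega)^k$. Summing over dyadic intervals and using Potter's bounds, we get

$$\mathcal J\le C\,\Pi\int_{Ku}^{2z\omega}G(t)\,dt+Cz\,G(\omega),\tag{4.4}$$

with $C$ independent of $K$ and $z$.

If $\mu<1$, the first term in (4.4) is at most $Cz^{(1-\mu)/2}G(\omega)$. Letting $z\downarrow0$ in (4.3) and (4.4) proves the lemma, in view of (4.2).

If $\mu>1$, the first term is at most $CK^{(1-\mu)/2}u\Pi G(u)$. This is $\approx0$, because

$$u\Pi G(u)\le C\sum_{j\in H\setminus S}G_{S\cup\{j\}}(u)=O(\Phi(u)).$$

For $\alpha=2$ we let $z\downarrow0$ as before. For $\alpha<2$ we have $G(\omega)\le C\Pi\,\omega G(\omega)=o(u\Pi G(u))$. All terms are then $\approx0$, in agreement with $\Omega=0$.

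If $\mu=1$, put $\mathcal I=\int_u^\omega G$. The function $tG(t)$ is slowly varying and $\omega/u\to\infty$. Hence $uG(u)+\omega G(\omega)=o(\mathcal I)$, and $\int_{Ku}^{z\omega}t\,|dG(t)|\sim\mathcal I$. Let $\eta>0$. By Lemma 4.1(b) and (c), for large $K$, small $z$ and large $u$,

$$|\mathbb P\{T\le t\}-t\Pi|\le\eta\,t\Pi+C_\eta(t/\omega)^k,\qquad Ku\le t\le z\omega .$$

Integration by parts gives

$$|\mathcal J-\Pi\mathcal I|\le(\eta+o(1))\Pi\mathcal I+C_\eta z\,G(\omega).$$

Since $\mathcal J\le\Phi(u)$, this shows that $\Pi\mathcal I=O(\Phi(u))$. If $\alpha<2$, then $G(\omega)=o(\Pi\mathcal I)$, so (4.3) is negligible. Whether $\alpha<2$ or $\alpha=2$, we finish by letting $z\downarrow0$ and then $\eta\downarrow0$. □

PROOF OF THEOREM 4.1. Under R, $\pi_i(t,\varepsilon t)=O(G_i(t))$ for $i\in H$ and fixed $\varepsilon$. We treat early and late overflow separately.

*Early overflow.* Fix a large $K$. Apply Lemma 2.3 on $[0,Ku]$, with total error $u/2$ and a threshold $\varepsilon u$, where $\varepsilon<1/d_S$ for all $S\in\mathcal D$. If $\tau\le Ku$, then outside a negligible event the set $S$ of sources with a long period has $d_S>0$. By Lemma 2.2 and (4.2), we may further assume that $S\in\mathcal D$ and that each source in $S$ has exactly one long period, $[us_i,u(s_i+\ell_i)]$ say.

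After division by $G_i(u)$, the measure (2.4) on long periods meeting $[0,Ku]$ converges weakly to the finite measure $\mu_i\nu_i\ell^{-\nu_i-1}\,ds\,d\ell$ on the corresponding set. Given these periods, the probability of any other long period tends to 0. Moreover, uniformly in $v\le K$, the process $Z(uv)/u$ converges in probability to

$$\sum_{i\in S}g_i\,\big|[s_i,s_i+\ell_i]\cap[0,v]\big|-\delta v .$$

Since $g_i\ge d_S$, this function increases only while all the periods are in progress. Its maximum on $[0,K]$ exceeds 1 exactly when $y(s)<K$ and $s_i+\ell_i>y(s)$ for all $i$. These inequalities imply $\ell_i>1/d_S>\varepsilon$. The maximum equals 1 only on a null set. Integrating over the $\ell_i$, we obtain

$$\mathbb P\{\tau\le Ku\}=\sum_{S\in\mathcal D}C_S^*(K)\,G_S(u)+o(\Phi(u)),$$

where $C_S^*(K)$ is the integral (4.1) restricted to $\{y(s)<K\}$. If $C_S^*=\infty$, this identity, valid for every large $K$, shows that $G_S(u)$ is negligible. Therefore

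$$\mathbb P\{\tau\le Ku\}\approx\sum_{S\in\mathcal D:\ C_S^*<\infty}C_S^*\,G_S(u).\tag{4.5}$$

*Late overflow.* For $S\in\mathcal Z$, the event $\{Ku<T_S<\zeta_S\}$ implies $Ku<\tau<\infty$. By Lemma 4.2 its probability is $\approx\Omega_S(u)$. The intersection of two such events has probability at most $G_{S\cup S'}(Ku)\approx0$, since $d_{S\cup S'}>0$. It thus remains to show that $\mathbb P\{\mathcal B\}\approx0$, where

$$\mathcal B=\{Ku<\tau<\infty,\ \zeta_S\le T_S\text{ for all }S\in\mathcal Z\}.$$

Split $\mathcal B$ according to $t/2<\tau\le t$, with $t=2^nKu$ and $n\ge1$, and use (2.5). The exceptional events, and the events $\mathcal L_S(t)$ with $d_S>0$, have total probability $\approx0$. So fix $S\in\mathcal Z$ and $\eta>0$, and suppose that $\mathcal L_S(t)$ occurs.

By Lemmas 2.2 and 2.3 and independence,

$$\mathbb P\Big\{\mathcal L_S(t),\ \sup_{v\le t}X_S(v)>\eta t\Big\}\le t^{-M}+C_\eta\sum_{j\in H\setminus S}G_{S\cup\{j\}}(t).$$

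The sum of these bounds over $t$ is $\approx0$.

Suppose next that $X_S\le\eta t$ on $[0,t]$. Put $v=\max\{T_S,t/2\}\le\tau$. By (2.1), $D_i(v)\le D_i(\tau)\le2\eta v$ for all $i\in S$. On $\mathcal B$ we also have $\zeta_S\le v$. We claim that, for deterministic $v\to\infty$,

$$\mathbb P\{D_i(v)\le2\eta v\}\le(1+o(1))\,G_i\big((1-6\eta/g_i)v\big).\tag{4.6}$$

Indeed, by Lemmas 2.2 and 2.3, outside an event of probability $O(G_i(v)^2)$ the event in (4.6) implies that $\Lambda_i(v)\ge(1-3\eta/g_i)v$ and that only one long period meets $[0,v]$. That period covers $[3\eta v/g_i,(1-3\eta/g_i)v]$, and (4.6) follows from stationarity.

The event $\{\zeta_S>v\}$ has probability $G_S(v)$ and implies that $D_i(v)=0$ for all $i\in S$. Subtracting it, we find that for small $\eta$ and large $v$,

$$\mathbb P\{\zeta_S\le v,\ D_i(v)\le2\eta v\text{ for all }i\in S\}\le C\eta\,G_S(v),$$

with $C$ independent of $\eta$. The time $T_S$ is independent of the sources in $S$. So the remaining part of $\mathcal B$ has probability at most

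$$C\eta\sum_tG_S(t/2)\,\mathbb P\{T_S\le t\}\le C\eta\,\mathbb E\{G_S(T_S)\}\le C\eta\,\Phi(u),$$

by Potter's bounds and (2.2). Since $\eta$ is arbitrary, $\mathbb P\{\mathcal B\}\approx0$. Together with (4.5), this proves the theorem. □

The next lemma decides which terms appear in the first sum of Theorem 4.1.

LEMMA 4.3. *Let $S\in\mathcal D$. Then $C_S^*<\infty$ if and only if $\mu_{S\setminus\{i\}}>1$ for every $i\in S$ with $d_{S\setminus\{i\}}=0$.*

PROOF. Since $y(s)-s_j\ge1/d_S+s_j^-$, the integral over $\{\max_js_j\le1\}$ is finite. Consider the region where $s_i=\max_js_j\in[x,2x]$, with $x\ge1$. For $j\ne i$, the quantity $y(s)-s_j$ is of order $x+s_j^-$ there.

If $g_i>d_S$, then $y(s)-s_i$ is of order $x$, and the region contributes $O(x^{-\mu_S})$. If $g_i=d_S$, then $y(s)-s_i\ge1/d_S$, with equality when all other $s_j$ are negative. The contribution is then of exact order $x^{1-\mu_{S\setminus\{i\}}}$. Now sum over $x=2^n$. □

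For identical sources, the theorem gives the following phase transition.

COROLLARY 4.1. *Let $\sigma=0$, and consider $N$ identical sources with $\bar F(x)\sim ax^{-\nu}$, $\nu>1$, and Off-periods of finite variance. Let $c=kr+(N-k)\rho$ with $1\le k<N$. Then $\Phi(u)$ is asymptotic to a positive constant, given by Theorem 4.1, times*

$$\begin{cases}u^{-k\nu(\nu-1)},&\nu<1+1/k,\\ u^{-\nu}\log u,&\nu=1+1/k,\\ u^{-(k+1)(\nu-1)},&\nu>1+1/k.\end{cases}$$

PROOF. Here $\mathcal Z$ consists of the sets of size $k$, and $\mathcal D$ of the sets of size $k+1$. For $S\in\mathcal Z$ we have $\mu_S=k(\nu-1)$ and $\alpha_S=\min\{\nu,2\}$. By Lemma 4.3, the first sum in Theorem 4.1 is present exactly in the third case. In that case $\Omega_S$ is of the same order if $k=1$, and negligible if $k\ge2$. In the first two cases, the assertion follows from the definition of $\Omega_S$. □
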